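# Thermodynamics of interacting blackbody radiation in nonlinear electrodynamics at arbitrary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the photon gas of a general parity-even nonlinear electrodynamics in a uniform magnetic field of arbitrary strength, including the photon self-interaction. The field induces a three-photon vertex, and we show that this vertex adds a term $\kappa(B)\,T^8\ln(\Lambda/T)$ to the pressure. We compute $\kappa$ exactly in the field. It does not depend on the ultraviolet completion, is never negative, and is strictly positive whenever the vacuum is birefringent. It vanishes over a range of fields only if the response to magnetic fields is that of Born-Infeld or Maxwell theory. For Born-Infeld theory we obtain the complete $T^8$ term, which at fixed flux changes sign in a strong field. The Euler-Heisenberg, generalized Born-Infeld and logarithmic models are treated as applications.

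## I. INTRODUCTION

In nonlinear electrodynamics [1,2] a magnetic field makes the vacuum birefringent and allows photons to split [3–5]. Both effects modify blackbody radiation.

Soares, Turcati and Duarte [6] derived the modified Planck and Stefan-Boltzmann laws for a general Lagrangian. They worked to first order in the nonlinearity, reached strong fields only for propagation perpendicular to the field, and left the photon self-interaction open. The $T^4$ term has also been studied in strong-field quantum electrodynamics (QED) [7,8] and for the Born-Infeld action [9]. Effects of frequency-dependent dispersion are considered in Ref. [10].

Self-interaction first contributes at order $T^8$. At zero field this term is known for QED [11–13] and for Born-Infeld theory [14]. Cheung and Rosen [15] showed that it is positive in Lorentz-invariant theories with a weakly coupled completion. In a background field, one-loop divergences of general nonlinear theories have been computed in a weak-field expansion [16]. We know of no calculation of the $T^8$ term that includes the field-induced three-photon vertex for a general Lagrangian.

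We find that through two photon loops the pressure is

$$
P=\frac{\pi^2T^4}{90}\left(\frac1{v_1^2}+\frac1{v_2^2}\right)+T^8\left[\kappa(B)\ln\frac{\Lambda}{T}+C(B)\right],\tag{1}
$$

where $v_{1,2}$ are the photon speeds perpendicular to the field and $\Lambda$ is the ultraviolet scale. The first term is elementary. Our main results are the logarithm, its exact coefficient, given by Eqs. (14) and (21)–(26), and its sign. When $\kappa\neq0$, the constant $C$ depends on higher-derivative couplings that the Lagrangian does not determine. For Born-Infeld theory $\kappa=0$, and we compute $C$.

Thermal logarithms tied to ultraviolet divergences are familiar from the pion gas [17], and logarithms from cubic vertices from phonons in helium [18]. The new difficulty here is the presence of two light cones.

Section II develops the general theory, Sec. III applies it to three models, and Sec. IV concludes. We use Heaviside-Lorentz units with $\hbar=c=k_B=1$.

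## II. GENERAL FRAMEWORK

Let $\mathcal L(\mathcal F,\mathcal G)$ be smooth and even in $\mathcal G$, where $\mathcal F=(\mathbf E^2-\mathbf B^2)/2$ and $\mathcal G=\mathbf E\cdot\mathbf B$. The background is $B\hat{\mathbf z}$ with $B>0$. As in Ref. [6], $c_1=\mathcal L_{\mathcal F}$, $d_1=\mathcal L_{\mathcal{FF}}$ and $d_2=\mathcal L_{\mathcal{GG}}$ are evaluated on the background. We define

$$
v_1^2=1-\frac{d_1B^2}{c_1},\qquad v_2^2=\frac{c_1}{c_1+d_2B^2},\tag{2}
$$

and assume only that the background is stable, so that $c_1,v_1^2,v_2^2>0$. We also set

$$
g_a=1-v_a^2,\qquad \Delta=v_1^2-v_2^2,\qquad \chi_a=v_a^4B^3\frac{d}{dB}\frac{v_a^{-2}-1}{B^2}.\tag{3}
$$

### A. Photon propagation in the magnetic background

Write the field fluctuations as $\mathbf e/\sqrt{c_1}$ and $\mathbf b/\sqrt{c_1}$. Let $W=\mathbf e_\perp^2-\mathbf b_\perp^2$, $Y=\mathbf e_\perp\cdot\mathbf b_\perp$ and $d_z=e_z/v_2^2$. Taylor expansion gives

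$$
\mathcal L_2=\tfrac12\left(W+e_z^2/v_2^2-v_1^2b_z^2\right),\qquad
\mathcal L_3=\frac{-\frac12g_1b_zW+g_2d_zY+\gamma_1b_z^3+\gamma_2b_zd_z^2}{\sqrt{c_1}\,B}.\tag{4}
$$

Using $d/dB=-B\,\partial_{\mathcal F}$, the last two couplings are

$$
\begin{aligned}
6\gamma_1&=3g_1-B^4\mathcal L_{\mathcal{FFF}}/c_1=\chi_1+3g_1v_1^2,\\
2\gamma_2&=v_2^4\left(2g_2/v_2^2-g_1-B^4\mathcal L_{\mathcal{FGG}}/c_1\right)=\chi_2+(2g_2-g_1)v_2^2 .
\end{aligned}
$$

Split a wave vector into $p=(\omega,k_z)$ and a transverse part $\mathbf k=k\hat{\mathbf k}$. Put $s=k^2$ and $\hat{\mathbf n}=\hat{\mathbf z}\times\hat{\mathbf k}$. Mode $a$ obeys $p^2\equiv\omega^2-k_z^2=v_a^2s$. Its canonically normalized fields are

$$
(\mathbf e_\perp,\mathbf b_\perp,b_z,d_z)=
\begin{cases}(\omega\hat{\mathbf n},\,-k_z\hat{\mathbf k},\,k,\,0),&a=1,\\(-k_z\hat{\mathbf k},\,-\omega\hat{\mathbf n},\,0,\,k),&a=2.\end{cases}\tag{5}
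$$

The Euclidean propagator is found by inverting $\mathcal L_2$ in the gauge where the potential is orthogonal to $\mathbf k$. Up to terms that vanish between conserved currents, its longitudinal and transverse blocks are

$$
G_\parallel=\frac{v_2^2}{D_2},\qquad G_\perp=\frac1{D_1}+\frac{\Delta\,\mathbf k\mathbf k^{T}}{D_1D_2},\qquad D_a=p_E^2+v_a^2s .\tag{6}
$$

The residues of the propagator project on the modes (5).

### B. Three-photon amplitudes

For three incoming photons $i,j,l$, define $Q_{ij}=p_i\cdot p_j$, $K_{ij}=\mathbf k_i\cdot\mathbf k_j$, and

$$
h=s_is_j-K_{ij}^2,\qquad\lambda=Q_{ij}^2-p_i^2p_j^2,\qquad Z=(\omega_ik_{zj}-\omega_jk_{zi})(\mathbf k_i\times\mathbf k_j)_z .
$$

By momentum conservation $h$, $\lambda$ and $Z$ are the same for all three pairs, and $Z^2=\lambda h$.

Evaluate the bilinear forms $\mathbf e_{i\perp}\cdot\mathbf e_{j\perp}-\mathbf b_{i\perp}\cdot\mathbf b_{j\perp}$ and $\mathbf e_{i\perp}\cdot\mathbf b_{j\perp}+\mathbf e_{j\perp}\cdot\mathbf b_{i\perp}$ on the modes (5), and multiply by $k_ik_j$. The results are $(QK,-Z)$ for modes 11, $(-QK,Z)$ for modes 22, and $(-Z,-QK)$ for modes 12. Up to a phase, the amplitude is therefore $\mathcal N/(\sqrt{c_1}Bk_ik_jk_l)$, with

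$$
\begin{aligned}
\mathcal N_{111}&=6\gamma_1s_is_js_l-g_1\textstyle\sum_{\rm cyc}s_iQ_{jl}K_{jl},\\
\mathcal N_{122}&=2\gamma_2s_is_js_l+g_1s_iQ_{jl}K_{jl}-g_2(s_jQ_{il}K_{il}+s_lQ_{ij}K_{ij}),\\
\mathcal N_{112}&=Z\,[g_1(s_i+s_j)-g_2s_l],\\
\mathcal N_{222}&=g_2Z\,(s_i+s_j+s_l).
\end{aligned}\tag{7}
$$

The subscripts list the modes of $i,j,l$. If one leg is off shell, with $p^2=u^2s$, the only change is that a mode-2 leg has $d_z=u^2k/v_2^2$.

On shell, the relations $2K_{jl}=s_i-s_j-s_l$ and $2Q_{jl}=p_i^2-p_j^2-p_l^2$ reduce Eq. (7) to

$$
\begin{aligned}
\mathcal N_{111}&=\chi_1s_is_js_l+g_1v_1^2h\,(s_i+s_j+s_l),\\
\mathcal N_{122}&=(\chi_2+v_2^2\Delta)s_is_js_l-Q_{jl}\,(2g_2h+\Delta s_iK_{jl}),\\
\mathcal N_{112}&=-Z\,(2g_1K_{ij}+\Delta s_l).
\end{aligned}\tag{8}
$$

We will need one more property, which also holds with another leg off shell. At $s_j=p_j^2=0$ we have $Q_{jl}K_{jl}=Q_{ij}K_{ij}=\frac14(p_i^2-p_l^2)(s_i-s_l)$ and $Z=\pm iQ_{ij}K_{ij}$. The bilinear forms above then show that, at this point,

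$$
\mathcal N\propto(p_i^2-p_l^2)(s_i-s_l),\quad\text{and }\mathcal N^2\text{ changes sign when leg }j\text{ changes mode.}\tag{9}
$$

### C. Blackbody radiation and thermodynamics of the photon gas

#### 1. The spectral density and the Stefan-Boltzmann law

The rescaling $\mathbf k\to\mathbf k/v_a$ maps mode $a$ to a Maxwell mode. With $n=(e^{\omega/T}-1)^{-1}$, the spectral energy density of the free gas is thus

$$
\frac{d\mathcal E}{d\omega}=\frac{\omega^3n}{2\pi^2}\left(v_1^{-2}+v_2^{-2}\right),\tag{10}
$$

which gives the first term of Eq. (1).

Energy travels at the group velocity. The flux through a plane is therefore proportional to the projected area of the ellipsoid of constant frequency. If the normal makes an angle $\psi$ with the field, the flux is $\sigma_{\rm eff}T^4$, where

$$
\sigma_{\rm eff}=\frac\sigma2\sum_a\frac{\sqrt{\cos^2\psi+v_a^2\sin^2\psi}}{v_a^2}.\tag{11}
$$

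In weak fields Eq. (10) reproduces the factor $1+\epsilon/3$ of Ref. [6], where $\epsilon\simeq\frac32(g_1+g_2)$. It also agrees with Refs. [7–9] in their domains. At $\psi=0$, Eq. (11) gives $1+\epsilon/3$ in place of the $1+\epsilon/4$ of Ref. [6], whose radiance omits the group velocity. The strong-field factor $\frac12\sum_av_a^{-3}$ of that work assigns the perpendicular speed to all directions. The exact factor is $\frac12\sum_av_a^{-2}$.

#### 2. The two-loop pressure

Let $P$ be minus the thermal free energy density at fixed magnetic flux. One-particle-reducible graphs are then absent. Each photon loop brings a factor $T^4$, and the two-loop term is

$$
P_2=\langle\mathcal L_4\rangle+\frac12\int d^4x\,\langle\mathcal L_3(x)\mathcal L_3(0)\rangle_{\rm 1PI}.\tag{12}
$$

Write the field-strength correlator as $G_0+G_{\rm th}$. The vacuum part $G_0$ is homogeneous of degree $-4$. The part $G_{\rm th}$ is the sum over thermal images. It is smooth at the origin, and in momentum space it is supported on the two mass shells with weight $n$. The full correlator falls off as $|\mathbf x|^{-3}$, so Eq. (12) converges at large distances.

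Power divergences are absorbed in the zero-temperature couplings. A logarithm can arise only at $x=0$, where the terms behave as follows.

- The quartic term gives $G_{\rm th}(0)^2$ and pure power divergences.
- The term $G_{\rm th}^3$ is regular, and the divergences of $G_0^3$ do not depend on $T$.
- The term $G_0G_{\rm th}^2$ is finite. Indeed $G_0$ is the Fourier transform of a bounded homogeneous function, and hence a well-defined distribution.
- The term $G_0^2G_{\rm th}$ contains the vacuum self-energy, which diverges logarithmically.

Normalize the self-energy $\Pi_a$ of mode $a$ as a shift of $\omega^2$, and write its divergent part as $-(\varrho_a/\pi)\ln\Lambda^2$. This part is local and has six derivatives, so $\varrho_a/s^3$ is a polynomial in $u^2=p^2/s$. We define $\mathcal I_a$ by its on-shell value,

$$
\varrho_a\big|_{u=v_a}=\frac{\mathcal I_a\,k^6}{32\pi c_1B^2}.\tag{13}
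$$

The contraction with $G_{\rm th}$ contributes $-\sum_a\int\frac{d^3k}{(2\pi)^32\omega}\,n\,\Pi_a$ to the pressure. The required integral is

$$
\int\frac{d^3k}{(2\pi)^32\omega}\,n\,k^6=\frac{1}{4\pi^2v_a^8}\cdot\frac{16}{35}\cdot\frac{8\pi^8T^8}{15}=\frac{32\pi^6T^8}{525\,v_a^8}.
$$

Since $T$ is the only other scale, $\ln\Lambda$ appears as $\ln(\Lambda/T)$. This establishes Eq. (1), with

$$
\boxed{\;\kappa=\frac{2\pi^4}{525\,c_1B^2}\left(\frac{\mathcal I_1}{v_1^8}+\frac{\mathcal I_2}{v_2^8}\right).\;}\tag{14}
$$

Higher-derivative operators do not change $\kappa$. Through order $T^8$ they enter only in one-loop graphs, which give pure powers $T^6$ and $T^8$.

#### 3. The sign of the logarithm

Combine the denominators of Eq. (6) with Feynman parameters. The self-energy becomes a superposition of polynomials times $\ln[(p_E^2+Us)/\Lambda^2]$, plus rational terms with the same denominator. Here $U$ lies between $v_1^2$ and $v_2^2$.

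Wherever $p_E^2+Us<0$ for all such $U$, every logarithm has the same imaginary part. There $\varrho_a=-{\rm Im}\,\Pi_a$, and the cutting rule gives

$$
\frac{\varrho_a}{s_a^3}=\frac1{4c_1B^2}\sum_{b,c}\int d\Phi\,\frac{\mathcal N_{abc}^2}{s_a^4\,s_bs_c},\tag{15}
$$

where $d\Phi$ is the positive two-body phase space of modes $b$ and $c$. This happens in two regions.

(i) Continue to real time, with $s_a>0$ and $u>\max(v_1,v_2)$. All the $s$ are positive and $\mathcal N$ is real, so Eq. (15) is nonnegative. Letting $u$ decrease to the larger speed gives $\mathcal I_a\ge0$ for the faster mode.

(ii) Keep $p_E$ real and continue a transverse axis instead, so that $s_a<0$ and $u<\min(v_1,v_2)$. Since $D_a=v_a^2(s+p_E^2/v_a^2)$, the cutting rule keeps its form and sign, with the two planes interchanged. On the cut $s_b,s_c<0$, so $s_bs_c>0$. The longitudinal plane is now Euclidean and the transverse one Lorentzian, so $\lambda\le0$, $h\le0$ and $Z^2\ge0$. Thus $\mathcal N^2\geq0$, and Eq. (15) is again nonnegative. Letting $u$ increase to the smaller speed gives $\mathcal I_a\ge0$ for the slower mode.

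Hence

$$
\kappa(B)\ge0\tag{16}
$$

on every stable background. Neither subluminality nor any property of an ultraviolet completion was used.

If $\Delta\ne0$, the faster mode has an open channel, $1\to1+2$ or $2\to1+1$, with amplitude $\mathcal N_{112}$. This amplitude vanishes identically only if $g_1=g_2=0$, which contradicts $\Delta\neq0$. Birefringence therefore implies $\kappa>0$.

#### 4. The exact coefficient

We evaluate Eq. (15) in region (i) with $s_a=1$, and then continue the polynomial to $u=v_a$. Let $x$ be the light-cone momentum fraction of leg $c$, so that

$$
d\Phi=\frac{dx\,d^2k_b}{8\pi^2x(1-x)}\;\delta\!\left(u^2-\frac{v_b^2s_b}{1-x}-\frac{v_c^2s_c}{x}\right).
$$

Introduce $y=xv_b^2/[xv_b^2+(1-x)v_c^2]$ and the abbreviations

$$
\bar y=1-y,\quad \eta=y\bar y,\quad U=\bar yv_b^2+yv_c^2,\quad r=u^2/U,\quad \xi=r-1,\quad R=\eta\xi,\quad S=\bar y+y\xi .
$$

Write the outgoing momenta as $\bar y\mathbf k+\boldsymbol\ell$ and $y\mathbf k-\boldsymbol\ell$. The delta function sets $\boldsymbol\ell^2=R$ and leaves $d\Phi=dy\,d\phi/(16\pi^2U)$. Thus

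$$
\mathcal I_a=\sum_{b,c}I_{a;bc},\qquad I_{a;bc}=\int_0^1\frac{dy}{U}\left\langle\frac{\mathcal N_{abc}^2}{s_bs_c}\right\rangle,\tag{17}
$$

where the brackets denote the average over $\phi$. With $V=2\sqrt R\cos\phi$,

$$
s_b=\bar y(S+V),\qquad s_c=y(y+\bar y\xi-V),\qquad h=R-V^2/4,\qquad ys_b+\bar ys_c=\eta r .
$$

The integrand is a polynomial in $V$ plus simple poles at $s_b=0$ and $s_c=0$. At the first pole $s_c$ equals $t\equiv yr$, and $\langle1/s_b\rangle=1/(\bar y|1-t|)$.

The absolute value may be dropped in the sum over channels. To see this, note that $dy/(\bar yU)=dt/(u^2-v_c^2t)$. Dropping it therefore changes $I_{a;bc}$ by

$$
-2\int_1^{u^2/v_c^2}\frac{\mathcal N^2(s_b=0,\,s_c=t)\;dt}{t\,(t-1)(u^2-v_c^2t)} .
$$

By Eq. (9), this integral converges and cancels between $b=1$ and $b=2$. The second pole is treated in the same way.

From now on the brackets denote the average without absolute values. By Eq. (9) it is a Laurent polynomial in $u^2$. We may therefore set $u=v_a$ under the integral and use Eq. (8).

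The averages follow from the generating function of the Chebyshev polynomials of the second kind, $\mathsf U_m$. For a polynomial $f=\sum_mf_mR^{m/2}\mathsf U_m(\cos\phi)$, put $\hat f(t)=\sum_mf_mt^m$. For example, $\hat V=t$ and $\hat h=(3R-t^2)/4$. Orthogonality gives

$$
\langle hf\rangle=\frac R2\hat f(0),\qquad\Big\langle\frac{hf}{s_b}\Big\rangle=\frac{R}{2\bar y^2}\hat f(-y\xi),\qquad\Big\langle\frac{hf}{s_c}\Big\rangle=\frac R{2y^2}\hat f(\bar y\xi).\tag{18}
$$

On the circle $\boldsymbol\ell^2=R$ we also have

$$
2Q_{bc}=\frac{y}{\bar y}v_c^2s_b+\frac{\bar y}{y}v_b^2s_c,\qquad 4\lambda=\Big(\frac{y}{\bar y}v_c^2s_b-\frac{\bar y}{y}v_b^2s_c\Big)^2 .\tag{19}
$$

Combining these relations,

$$
\Big\langle\frac{\lambda hf}{s_bs_c}\Big\rangle=\frac\xi8\Big\{r\big[yv_c^4\hat f(\bar y\xi)+\bar yv_b^4\hat f(-y\xi)\big]-U^2\hat f(0)\Big\}.\tag{20}
$$

The same formula holds with $Q_{bc}^2$ in place of $\lambda$ if $U^2$ is replaced by $(yv_c^2-\bar yv_b^2)^2$.

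When all three modes coincide, $R=0$ and the terms containing $h$ drop out. This gives $I_{1;11}=\chi_1^2/(30v_1^2)$ and $I_{2;22}=0$, so that

$$
\mathcal I_1=\frac{\chi_1^2}{30v_1^2}+I_{1;22}+2I_{1;21},\qquad \mathcal I_2=I_{2;11}+2I_{2;12}.\tag{21}
$$

Four channels remain. Let $\delta_1=-\Delta/v_1^2$ and $\delta_2=\Delta/v_2^2$.

*Channel $1;22$.* Here $\xi=\delta_2$, $K\equiv K_{bc}=\eta(1-\xi)+(y-\bar y)V/2$, and $Q\equiv Q_{bc}=v_2^2(K+\xi/2)$. Put $X=\chi_2+v_2^2\Delta$. Using $K^2=s_bs_c-h$,

$$
\frac{\mathcal N^2}{s_bs_c}=X^2s_bs_c-2XQ(2g_2h+\Delta K)+\Delta^2Q^2+\frac{Q^2h\,(4g_2^2h+4g_2\Delta K-\Delta^2)}{s_bs_c}.
$$

Averaged and integrated over $y$, the polynomials $s_bs_c$, $Qh$, $QK$ and $Q^2$ give, respectively,

$$
\frac{1+\xi+\xi^2}{30},\qquad \frac{v_2^2\xi(2+3\xi)}{120},\qquad\frac{v_2^2(2+2\xi-3\xi^2)}{60},\qquad\frac{v_2^4(2+7\xi+7\xi^2)}{60}.
$$

By the $Q_{bc}^2$ form of Eq. (20), the last term gives

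$$
\frac{v_2^4\xi}{8}\left[\frac{g_2^2\xi(12+10\xi-5\xi^2)}{30}+\frac{g_2\Delta(1-\xi)(8+10\xi)}{15}-\frac{\Delta^2(2+3\xi)}3\right].
$$

The sum is

$$
\begin{aligned}
v_2^2I_{1;22}={}&\chi_2^2\,\frac{1+\delta_2+\delta_2^2}{30}+\chi_2\Delta\left[\frac{\Delta\delta_2}6-\frac{g_2(2+3\delta_2)}{30}\right]\\
&+\Delta^2\left[\frac{g_2^2(12+10\delta_2-5\delta_2^2)}{240}-\frac{g_2\Delta(1+\delta_2)}{12}+\frac{\Delta^2}8\right].
\end{aligned}\tag{22}
$$

*Channel $2;11$.* Here $\xi=\delta_1$. Equation (20) with $f=(2g_1K_{bc}+\Delta)^2$ gives the average

$$
\tfrac18\Delta^2\left\{[2g_1\eta(1-\xi)+\Delta]^2+g_1^2\eta(1-4\eta)\xi(\xi+2)\right\}.
$$

Hence

$$
I_{2;11}=\frac{\Delta^2}{8v_1^2}\left[\frac{g_1^2(4-6\delta_1+5\delta_1^2)}{30}+\frac{2g_1\Delta(1-\delta_1)}3+\Delta^2\right].\tag{23}
$$

In the two mixed channels, leg $c$ has the mode of the external leg $a$. Then $U=v_a^2\mu$ with $\mu=1+\delta_a\bar y$, and $\xi=1/\mu-1$. We now write $K\equiv K_{ac}=V/2-y$.

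*Channel $1;21$.* Here $f=(2g_1K+\Delta s_b)^2$, so that

$$
\hat f(t)=\big[\Delta\bar yS-2g_1y+(g_1+\Delta\bar y)t\big]^2+(g_1+\Delta\bar y)^2R .
$$

Equation (20) gives

$$
I_{1;21}=\frac{v_1^2}8\int_0^1dy\,\xi\left[\frac{y\hat f(\bar y\xi)+\bar y(1+\delta_1)^2\hat f(-y\xi)}{\mu^2}-\mu\hat f(0)\right].\tag{24}
$$

*Channel $2;12$.* Put $\bar Q=Q_{ac}/v_2^2=K+\delta_2s_b/2$. Then $\mathcal N=\chi_2s_bs_c+v_2^2(g_2T_1+\Delta T_2)$, with $T_1=-2h\bar Q$ and $T_2=s_b(s_c-\bar QK)$. Therefore

$$
I_{2;12}=\int_0^1\frac{dy}{v_2^2\mu}\Big[\chi_2^2w_1+2\chi_2v_2^2(g_2w_2+\Delta w_3)+v_2^4(g_2^2w_4+2g_2\Delta w_5+\Delta^2w_6)\Big].\tag{25}
$$

The functions $w_1,w_2,w_3$ are the averages of $s_bs_c$, $T_1$ and $T_2$. The functions $w_4,w_5,w_6$ are the averages of $T_1^2$, $T_1T_2$ and $T_2^2$, each divided by $s_bs_c$.

For $w_4$ we use $\bar Q^2=\lambda/v_2^4+s_c$ with Eqs. (18) and (20). For $w_5$ and $w_6$ we use Eq. (18), the relation $2\bar Q=-(y/\mu+\mu s_c/y)$, and

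$$
\frac{T_1T_2}{s_bs_c}=T_1+\frac{2h\bar Q^2K}{s_c},\qquad \frac{T_2^2}{s_bs_c}=s_b\left(h+\frac{\delta_2^2s_b^2}4-\frac{h\bar Q^2}{s_c}\right).
$$

With $\nu=\mu-1$, the results are

$$
\begin{aligned}
w_1&=\eta\,[\xi+\eta(1-4\xi+\xi^2)],\\
w_2&=R\,(y-\nu S/2),\\
w_3&=\bar y\,[SR(\tfrac12-\nu)+\nu y(\tfrac12S^2+R)],\\
w_4&=\frac{\xi^2\eta}8\left[\frac{3y-\bar y\xi+(1+\delta_2)^2(3\bar y-y\xi)}\mu-3\mu^2\right]+\frac{y^2\xi^2(3\bar y-y\xi)}{2\bar y},\\
w_5&=w_2-\frac R4\left[y(\mu+\mu^{-1})^2+\tfrac12\bar y\xi(3\mu^2-\mu^{-2})\right],\\
w_6&=\frac{\bar yR}8\left[2S-\frac{\bar y+\xi}{\mu^2}-\mu^2\Big(\frac\xi y+\bar y(1-3\xi+\xi^2)\Big)\right]+\frac{\bar y\nu^2S(S^2+6R)}4 .
\end{aligned}\tag{26}
$$

Equations (14) and (21)–(26) give $\kappa$ at any field strength. The integrands in Eqs. (24) and (25) are Laurent polynomials in $\mu$, so the only transcendental function that occurs is $\ln(v_1/v_2)$.

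Once the absolute values are dropped, individual channels need not be positive. For $\chi_2=0$ and $v_2\to0$, Eq. (22) behaves as $-g_2^2v_1^8/(48v_2^6)$. This term cancels against $2I_{1;21}$, as Sec. II C 3 requires.

#### 5. Vanishing of the logarithm and the weak-field limit

If $\Delta=0$ and $v_1=v_2=v$, the formulas reduce to

$$
\kappa=\frac{\pi^4(\chi_1^2+3\chi_2^2)}{7875\,c_1B^2v^{10}}.\tag{27}
$$

Together with Sec. II C 3, this shows that $\kappa(B)=0$ if and only if $\Delta=\chi_1=\chi_2=0$.

Suppose that $\kappa$ vanishes on an interval of $B$. Equation (3) then gives $v_1^{-2}=v_2^{-2}=1+B^2/B_0^2$, with a real constant $B_0^{-2}$. Since $d(c_1B)/dB=c_1v_1^2$, it follows that

$$
c_1\propto(1+B^2/B_0^2)^{-1/2},\qquad d_2=c_1/B_0^2 .
$$

On that interval $\mathcal L$ therefore agrees with the Born-Infeld Lagrangian through order $\mathcal G^2$, up to normalization and an additive constant. Maxwell theory is the case $B_0^{-2}=0$. The converse follows at once from Eq. (3). This is a thermodynamic counterpart of Boillat's characterization of Born-Infeld theory by its wave propagation [3].

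For a theory with a smooth Maxwell limit, $g_a$ and $\Delta$ are $O(B^2)$ and $\chi_a$ is $O(B^4)$. To order $B^8$ the mixed channels become

$$
\begin{aligned}
I_{1;21}&\simeq\Delta^2\Big(\frac{g_1^2}{60}-\frac{g_1\Delta}{60}+\frac{\Delta^2}{56}\Big),\\
I_{2;12}&\simeq\frac{\chi_2^2}{30}-\frac{\chi_2g_2\Delta}{15}+\Delta^2\Big(\frac{g_2^2}{20}+\frac{g_2\Delta}{60}+\frac{\Delta^2}{56}\Big).
\end{aligned}
$$

Adding all channels and using $\Delta=g_2-g_1$ produces a sum of squares:

$$
\kappa=\frac{2\pi^4}{525\,c_1B^2}\left[\frac{\chi_1^2}{30}+\frac{(\chi_2-g_2\Delta)^2}{10}+\frac{(g_1^2+g_2^2)\Delta^2}{20}+\frac{19\Delta^4}{70}\right]+O(B^8).\tag{28}
$$

The logarithm thus starts at order $B^6$.

#### 6. Thermodynamic quantities

The interaction adds $7P_2-\kappa T^8$ to the energy density $\mathcal E=T\partial_TP-P$. It adds $8P_2/T-\kappa T^7$ to the entropy density and $56P_2/T-15\kappa T^7$ to the heat capacity. The free-gas relation $P=\mathcal E/3$ is replaced by

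$$
\mathcal E-3P=T^8\left[4\kappa\ln(\Lambda/T)+4C-\kappa\right].\tag{29}
$$

## III. APPLICATION TO NONLINEAR ELECTRODYNAMICS MODELS

### A. The Euler-Heisenberg Lagrangian

Work to leading order in $\alpha$ at fixed $B/B_c$, where $B_c=m_e^2/e$. Then $g_a$, $\Delta$ and $\chi_a$ are all $O(\alpha)$, with $\chi_1=-B^4\mathcal L_{\mathcal{FFF}}$ and $\chi_2=-B^4\mathcal L_{\mathcal{FGG}}$. Hence

$$
\kappa_{\rm QED}=\frac{\pi^4B^6}{7875}\left(\mathcal L_{\mathcal{FFF}}^2+3\mathcal L_{\mathcal{FGG}}^2\right).\tag{30}
$$

In weak fields the derivatives come from the six-photon term $e^6(8\mathcal F^3+13\mathcal{FG}^2)/(630\pi^2m_e^8)$ of the Lagrangian [1,5]. In strong fields $d_2B^2\simeq\alpha B/(3\pi B_c)$ [8], while $\chi_1$ stays bounded. We obtain

$$
\kappa_{\rm QED}\simeq\frac{\alpha^3}{m_e^4}\times
\begin{cases}\dfrac{16\pi^3}{7875}\,\dfrac{48^2+3\cdot26^2}{315^2}\left(\dfrac B{B_c}\right)^6,&B\ll B_c,\\[3mm]\dfrac{4\pi^3}{23625},&B_c\ll B\ll B_c/\alpha .\end{cases}\tag{31}
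$$

As a check of the normalization, the channel $1;22$ of Eq. (13) gives the weak-field splitting rate

$$
\frac{\chi_2^2k^6}{960\pi B^2\omega}=\frac{\alpha^3}{60\pi^2}\Big(\frac{26}{315}\Big)^2\Big(\frac B{B_c}\Big)^6\frac{k^6}{m_e^4\,\omega},
$$

which is Adler's result [5].

### B. Generalized Born-Infeld electrodynamics

Take $\mathcal L=B_0^2[1-(1-2\mathcal F/B_0^2-\mathcal G^2/B_0^4)^p]$ with $0<p<1$. Set $B_0=1$ and $\tau=2p-1$. Then $c_1=2p(1+B^2)^{p-1}$, and

$$
v_1^2=\frac{1+\tau B^2}{1+B^2},\qquad v_2^2=\frac1{1+B^2},\qquad\chi_1=-\frac{2\tau(1-\tau)B^4}{(1+B^2)^2},\qquad\chi_2=0 .
$$

Thus $\kappa>0$ on every stable background unless $p=1/2$. In weak fields,

$$
\kappa\simeq\frac{\pi^4\tau^2B^6}{525\,p}\left[\frac{11(1-\tau)^2}{60}+\frac3{20}+\frac{19\tau^2}{70}\right].\tag{32}
$$

For Born-Infeld theory, $p=1/2$, the logarithm is absent and we can compute $C$. Let $v^2=1/(1+B^2)$ and rescale $\mathbf x_\perp\to v\,\mathbf x_\perp$. In the new coordinates the Lagrangian density is, up to a constant,

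$$
-v\sqrt{(1+Bb_z)^2-2\mathfrak f-2Be_z\mathfrak g-(1+B^2)\mathfrak g^2},
$$

where $\mathfrak f=(\mathbf e^2-\mathbf b^2)/2$ and $\mathfrak g=\mathbf e\cdot\mathbf b$. After canonical normalization the quadratic term is Maxwell's, and

$$
\mathcal L_3=\frac B{\sqrt v}(e_z\mathfrak g-b_z\mathfrak f),\qquad 
\mathcal L_4=\frac{\mathfrak f^2+\mathfrak g^2}{2v}+\frac{B^2}v\Big(\frac{\mathfrak g^2}2-b_ze_z\mathfrak g+b_z^2\mathfrak f\Big).
$$

The thermal averages are $\langle e_ie_j\rangle=\langle b_ib_j\rangle=\vartheta\delta_{ij}$, with $\vartheta=\pi^2T^4/45$. Wick's theorem gives $\langle\mathfrak f^2\rangle=\langle\mathfrak g^2\rangle=3\vartheta^2$ and $\langle b_ze_z\mathfrak g\rangle=-\langle b_z^2\mathfrak f\rangle=\vartheta^2$. Therefore

$$
\langle\mathcal L_4\rangle=(3-B^2/2)\,\vartheta^2/v .
$$

After the Matsubara sums [19], the second term of Eq. (12) has parts with one and with two Bose factors. The first is the thermal integral of the on-shell vacuum self-energy. This self-energy has a finite limit, because $\varrho_a$ vanishes on shell. We set it to zero, which defines the theory with an uncorrected vacuum dispersion relation.

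For the part with two Bose factors, put $\boldsymbol\varphi=(\mathbf e+i\mathbf b)/\sqrt2$, so that

$$
\mathcal L_3=\frac{iB}{\sqrt{2v}}\left(\varphi_z\bar{\boldsymbol\varphi}^2-\bar\varphi_z\boldsymbol\varphi^2\right).
$$

Thermal lines connect only $\boldsymbol\varphi$ with $\bar{\boldsymbol\varphi}$. Call their four-momenta $q$ and $q'$, with frequencies of either sign and directions $\mathbf n,\mathbf n'$. The remaining vacuum line carries $q+q'=(\Omega,\mathbf Q)$. There are three contractions, which we give in units of $B^2/v$.

1. The vacuum line is $\langle\varphi_i\varphi_j\rangle=-\delta_{ij}/2$ or its conjugate. Each choice gives $\frac12(-\frac12)(-\frac12)\,4\vartheta^2$, for a total of $\vartheta^2$.

2. The vacuum line is $\langle\varphi_z\bar\varphi_z\rangle=(\Omega^2-Q_z^2+\mathbf Q_\perp^2)/[2(\mathbf Q^2-\Omega^2)]$. The thermal polarizations supply the factor $(1-\mathbf n\cdot\mathbf n')^2/4$. Summing over the signs of the frequencies gives
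$$
-\frac12\int\frac{d^3q\,d^3q'}{(2\pi)^6}\,\omega\omega'\,nn'\,(1-\mathbf n\cdot\mathbf n')(1-n_zn_z'+\mathbf n_\perp\cdot\mathbf n_\perp')=-\frac12\Big(\frac{3\vartheta}2\Big)^2\frac89=-\vartheta^2 .
$$

3. The vacuum line and the thermal line $q'$ both join $\boldsymbol\varphi^2$ to $\bar{\boldsymbol\varphi}^2$. Their contraction is proportional to $[(q+q')\cdot q']^2/(q+q')^2=q\cdot q'/2$. It is odd under $q\to-q$ and sums to zero.

The three contributions cancel. Dividing $\langle\mathcal L_4\rangle$ by $v^2$ to undo the rescaling, and restoring $B_0$, we find

$$
\boxed{\;P_{\rm BI}=\frac{\pi^2T^4}{45}\Big(1+\frac{B^2}{B_0^2}\Big)+\frac{\pi^4T^8}{675B_0^2}\Big(1+\frac{B^2}{B_0^2}\Big)^{3/2}\Big(1-\frac{B^2}{6B_0^2}\Big).\;}\tag{33}
$$

At $B=0$ this gives the energy correction $7\pi^4T^8/(675B_0^2)$ of Ref. [14].

The field dependence can be checked through the Seiberg-Witten equivalence [20]. In the rescaled coordinates, it relates the background to noncommutative $U(1)$ theory with $g^2=1/v$ and $|\theta|=B$. The two-loop pressure of that theory [21] is

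$$
-4g^2\int\frac{d^3q\,d^3q'}{(2\pi)^6}\frac{nn'}{\omega\omega'}\sin^2\!\big[\tfrac12\theta(\mathbf q\times\mathbf q')_z\big]\simeq-\tfrac12g^2\theta^2\vartheta^2 .
$$

This is precisely the term $-B^2\vartheta^2/(2v)$ found above.

### C. Logarithmic electrodynamics

Take $\mathcal L=-B_0^2\ln(1-\mathcal F/B_0^2-\mathcal G^2/2B_0^4)$ [22]. With $B_0=1$ we have $c_1=2/(2+B^2)$, and

$$
v_1^2=\frac{2-B^2}{2+B^2},\qquad v_2^2=\frac1{1+B^2},\qquad\chi_1=\frac{4B^4}{(2+B^2)^2},\qquad\chi_2=0 .
$$

The model is birefringent throughout its stable range $0<B<\sqrt2B_0$, so $\kappa>0$ there. In weak fields,

$$
\kappa\simeq\frac{\pi^4B^6}{7875\,B_0^8}.\tag{34}
$$

This model and Born-Infeld theory have the same weak-field blackbody laws in Ref. [6], and the same $T^8$ term at zero field. The logarithm separates them.

At $B=B_0$, Eq. (10) enhances the Planck spectrum by a factor $2$ for Born-Infeld theory and $5/2$ for the logarithmic model. The perpendicular estimates of Ref. [6] are about $2.8$ and $4$.

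### D. Further remarks

The interaction term in Eq. (33) is negative for $B>\sqrt6B_0$. Cheung and Rosen [15] noted that their positivity bound may fail when Lorentz invariance is broken, and this is an explicit example.

The sign change depends on the ensemble. At fixed magnetic intensity $H$, the Legendre transform adds $(\partial_BP_1)^2/(2c_1v_1^2)$ to the pressure, where $P_1$ is the $T^4$ term. The last factor in Eq. (33) then becomes $1+B^2/(2B_0^2)$. The added term contains no logarithm, so $\kappa$ and the inequality (16) are the same in both ensembles.

In QED the logarithm is very small. For $B\gg B_c$, Eq. (31) gives a correction of relative size about $10^{-8}(T/m_e)^4\ln(m_e/T)$, far too small to affect magnetar spectra. It matters as a nonanalytic term that no local operator can imitate.

## IV. FINAL REMARKS

We have extended the blackbody laws of nonlinear electrodynamics to arbitrary magnetic fields and to the first order in the photon self-interaction. The resulting $T^8\ln T$ term is fixed by the low-energy Lagrangian alone, and its coefficient is an elementary function of $c_1$, the two photon speeds and their field derivatives. The coefficient is nonnegative, and its vanishing singles out the Born-Infeld response, for which we obtained the full two-loop pressure.

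The calculation is exact in the field but perturbative in photon loops, and so requires low temperature. We have not computed $C(B)$ when $\kappa\neq0$, since it requires the six-derivative terms of a specific completion. In weak fields $C$, which tends to its known zero-field value, is numerically larger than the logarithm. Computing it for QED, and extending Eq. (14) to backgrounds with $\mathbf E\cdot\mathbf B\neq0$, are natural next steps.

## References

[1] W. Heisenberg and H. Euler, Z. Phys. **98**, 714 (1936).

[2] M. Born and L. Infeld, Proc. R. Soc. London A **144**, 425 (1934).

[3] G. Boillat, J. Math. Phys. **11**, 941 (1970).

[4] Z. Bialynicka-Birula and I. Bialynicki-Birula, Phys. Rev. D **2**, 2341 (1970).

[5] S. L. Adler, Ann. Phys. (N.Y.) **67**, 599 (1971).

[6] I. Soares, R. Turcati and S. B. Duarte, *Thermodynamics of blackbody radiation in nonlinear electrodynamics*, arXiv:2302.04367.

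[7] H. Gies, Phys. Rev. D **61**, 085021 (2000).

[8] F. Karbstein, *Leading low-temperature correction to the Heisenberg-Euler Lagrangian*, arXiv:2604.07996.

[9] G. Grignani, T. Harmark, A. Marini and M. Orselli, *Thermal DBI action for the D3-brane at weak and strong coupling*, arXiv:1311.3834.

[10] *Nonlocal quantum field theory approach to a blackbody-radiation crossover in a magnetized pair-photon plasma*, arXiv:2612.32495.

[11] G. Barton, Ann. Phys. (N.Y.) **205**, 49 (1991).

[12] M. H. Partovi, Phys. Rev. D **50**, 1118 (1994).

[13] X. Kong and F. Ravndal, Nucl. Phys. B **526**, 627 (1998).

[14] *Born-Infeld black-body radiation*, arXiv:0909.2620.

[15] C. Cheung and R. A. Rosen, *Thermal positivity*, arXiv:2606.05136.

[16] E. I. Buchbinder, D. T. Grasso and J. R. Pinelli, *Heat kernel approach to the one-loop effective action for nonlinear electrodynamics*, arXiv:2601.19339.

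[17] P. Gerber and H. Leutwyler, Nucl. Phys. B **321**, 387 (1989).

[18] A. F. Andreev and I. M. Khalatnikov, Sov. Phys. JETP **17**, 1384 (1963).

[19] J. I. Kapusta and C. Gale, *Finite-Temperature Field Theory* (Cambridge University Press, 2006).

[20] N. Seiberg and E. Witten, JHEP **09** (1999) 032.

[21] G. Arcioni and M. A. Vázquez-Mozo, *Thermal effects in perturbative noncommutative gauge theories*, arXiv:hep-th/9912140.

[22] P. Gaete and J. Helayël-Neto, Eur. Phys. J. C **74**, 2816 (2014).
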